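\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\up}{\mathbin{\nearrow}}
\newcommand{\dn}{\mathbin{\searrow}}
\newcommand{\ho}{\mathbin{\rightarrow}}
\newcommand{\mup}{\mathbin{[\nearrow]}}
\newcommand{\mdn}{\mathbin{[\searrow]}}
\newcommand{\ov}{\overline}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{From well-labelled paths to matchings, one label at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A path with steps $-1,0,+1$ whose $n$ vertices carry the labels
$1,\ldots,n$ is \emph{well-labelled} if the label decreases along every
up step and increases along every down step. It is \emph{positive} if it
never goes below its starting point. Bernardi, Duplantier and Nadeau
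found a bijection between well-labelled positive paths of size $n$ and
matchings on $\{1,\ldots,2n\}$, by way of labelled binary trees. We give
a short direct proof of their theorem. An involution, which either flips
one step or reverses one prefix, shows that a new least label can be
inserted in a positive path in $2n+1$ ways, just as two new points can be
inserted in a matching. The argument also covers their bijection for
Motzkin paths, and the refinement of both bijections by the number of
horizontal steps.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{path} of size $n$ consists of $n$ vertices, carrying distinct
integer labels $\sigma_1,\ldots,\sigma_n$, and $n-1$ steps
$p_1,\ldots,p_{n-1}$ in $\{-1,0,+1\}$. The $j$th vertex has
\emph{height} $p_1+\cdots+p_{j-1}$. We write the steps as arrows
$\searrow,\rightarrow,\nearrow$ between the labels, and call $\searrow$
and $\nearrow$ \emph{sloped}. A step $a\up b$ is \emph{correct} if $a>b$,
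a step $a\dn b$ is correct if $a<b$, and a horizontal step $a\ho b$ is
always correct. A path is \emph{well-labelled} if all its steps are
correct. It is \emph{positive} if no vertex has negative height, and
\emph{Motzkin} if the last vertex, and no other, has negative height.
For example,
\[
4\up 1\ho 5\up 2\dn 3
\qquad\text{and}\qquad
4\up 1\ho 2\dn 3\dn 5
\]
are well-labelled paths, the first positive and the second Motzkin. Only
the relative order of the labels matters, and when paths are counted the
set of labels is $[n]=\{1,\ldots,n\}$. A \emph{matching} on a set is a
partition of that set into pairs.

Bernardi, Duplantier and Nadeau \cite{BDN} proved that well-labelled
positive paths of size $n$ are in bijection with matchings on $[2n]$, and
well-labelled Motzkin paths of size $n$ with matchings on $[2n-2]$. In
both cases the number of horizontal steps becomes the number of pairs
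$\{i,j\}$ with $i\leq n<j<2n$. Here we prove all these statements by
inserting the labels one at a time. The only obstacle is that deleting
the least label of a well-labelled path may leave one incorrect step. We
repair this step with an involution (Proposition~\ref{prop:positive}).
Paths and matchings then visibly grow by the same rule, and the
bijections follow. No trees or generating functions are involved, and no
outside result is assumed.

The proof in \cite{BDN} decomposes each family of paths recursively,
compares it with a family of labelled binary trees, and then applies a
bijection of Chen \cite{Chen}, or a variant of it, to reach matchings.
Later work has mostly concerned positive paths without horizontal steps,
known as \emph{ballot permutations}. The closest to ours is the
semi-bijective enumeration of these permutations by Wang and Zhang
\cite[Section~2]{WangZhang}, who classify them by the two neighbours of
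the largest letter and compare the classes by a telescoping argument.
Their key map reverses and exchanges the two factors on either side of a
fixed four-letter factor. Rule~\eqref{eq:swap} below is the same move,
made around a single step. Our contribution is to apply it to a step that
is allowed to be incorrect, in the presence of horizontal steps; this
replaces the telescoping by an insertion and yields the full bijective
theorem. Wang and Zhao \cite{WangZhao} study ballot permutations through
a related reversal and generating functions. Lin, Wang and Zhao
\cite{LWZ} decompose them into odd cycles, and extend their algorithm to
obtain the generating function of well-labelled positive paths.

The total number of well-labelled positive paths is also $n!$ times the
volume of the set of points of $[-1,1]^n$ with non-negative partial sums
(see \cite{BDN}). It can therefore be read off from Sparre Andersen's
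theorem on random walks \cite{SA}, although this gives neither a bijection
nor the refinement by horizontal steps. A recent proof of that theorem by
Kabluchko and Tarasov \cite[Section~2]{KT} likewise uses a prefix reversal
and the insertion of a smallest entry, for signed sequences of real
numbers. Finally, our growth procedure is in the spirit of R\'emy's
procedure for binary trees \cite{Remy}, and we pass from positive to
Motzkin paths by the involution principle of Garsia and Milne \cite{GM}.

Section~\ref{sec:paths} describes the involution and the insertion.
Section~\ref{sec:matchings} describes the parallel insertion for matchings
and deduces the bijections. Section~\ref{sec:counting} records the
resulting formulas.

\section{Growth of well-labelled paths}\label{sec:paths}

We use two operations on paths. The \emph{mirror image} $\ov{P}$ is the
path $P$ read from right to left, so that $a\up b$ becomes $b\dn a$ and
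conversely. Correct steps remain correct. Next, exactly one of the two
sloped steps from the last label of a path $P$ to the first label of a
path $R$ is correct, and we write $P*R$ for the path obtained by joining
$P$ to $R$ with that step. If $R$ is empty, then $P*R=P$.

A \emph{marked path} is a path with one distinguished sloped step, written
in brackets, in which all the other steps are correct. The marked step may
or may not be correct. To \emph{flip} it is to change its sign. A
\emph{switch} on a set of marked paths is an involution which preserves
the set of labels and the number of horizontal steps, and which exchanges
the paths whose marked step is correct with those whose marked step is
incorrect.

\subsection{A switch for positive paths}

\begin{prop}\label{prop:positive}
There is a switch $\iota$ on the set of marked positive paths.
\end{prop}

\begin{proof}
If a marked positive path remains positive when its marked step is
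flipped, let $\iota$ flip that step. This is a switch on such paths.

Call the other marked positive paths \emph{tight}. A flip changes the
height of every vertex after the mark by $2$. Hence tight means that the
marked step is $\nearrow$ and some vertex after it has height $0$ or $1$.
We claim that the tight paths are exactly the paths
\begin{equation}\label{eq:tight}
(P\mup\ov{Q})*R,
\end{equation}
where $P,Q,R$ are well-labelled positive paths, $P$ and $Q$ have the same
final height, and $R$ alone may be empty. We claim also that $P,Q,R$ are
unique.

In a path of the form \eqref{eq:tight}, the factor $\ov{Q}$ stays at
height at least $1$ and ends at height~$1$, while $R$ starts at height $0$
or $2$ and never goes lower. So the path is tight, and the end of $\ov{Q}$
is determined as follows:
\begin{itemize}
\item if some vertex after the mark has height $0$, then $\ov{Q}$ ends
just before the first such vertex;
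\item otherwise $\ov{Q}$ ends at the last vertex of height $1$.
\end{itemize}
Conversely, cut any tight path according to this rule, and let $P$ be the
part before the mark. The part between the mark and the cut is non-empty,
stays at height at least~$1$ and ends at height~$1$. Its mirror image is
thus a positive path with the same final height as $P$. If anything
remains, it is a step $\searrow$ followed by vertices of height at least
$0$ in the first case, and a step $\nearrow$ followed by vertices of
height at least $2$ in the second. This proves the claims.

On tight paths, let $\iota$ exchange $P$ and $Q$:
\begin{equation}\label{eq:swap}
(P\mup\ov{Q})*R\quad\longleftrightarrow\quad(Q\mup\ov{P})*R.
\end{equation}
This is an involution and it preserves the number of horizontal steps. The
marked step keeps its direction while its two labels trade places, so it
is correct on exactly one side.
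\end{proof}

For instance, $P=6\ho3\up2$, $Q=4\ho8\up7$ and $R=5\up1$ give the pair
\begin{gather*}
6\ho3\up2\mup7\dn8\ho4\dn5\up1,\\
4\ho8\up7\mup2\dn3\ho6\up5\up1.
\end{gather*}

\subsection{A switch for Motzkin paths}

The next statement is needed only for the Motzkin half of the theorem.

\begin{prop}\label{prop:Motzkin}
There is a switch on the set of marked Motzkin paths.
\end{prop}

\begin{proof}
Consider the marked paths on $[n]$ that are positive or Motzkin, that is,
those that are positive once their last vertex is removed. They have a
switch $\kappa$, defined as follows. If the marked step is the last step,
flip it. Otherwise the path is $V\ho a$ or $V*a$, with $V$ a marked
positive path and $a$ a label, and we replace $V$ by $\iota(V)$ in this
expression.

Form a finite multigraph on these paths whose edges are the orbits of
$\kappa$ and of~$\iota$. Motzkin paths have degree $1$ and positive paths
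have degree $2$. The component of a Motzkin path is therefore a chain
leading to another Motzkin path. Its edges alternate
$\kappa,\iota,\ldots,\kappa$, so their number is odd, and exchanging the
two ends of every chain is a switch.
\end{proof}

\subsection{Insertion of the least label}

Let $W$ be a well-labelled positive or Motzkin path on $[n]$. Its
\emph{children} are obtained by inserting the label $0$ in one of the
following ways, and then adding $1$ to all labels.
\begin{itemize}
\item[(i)] Form $0\ho W$.
\item[(ii)] Only if $W$ is positive: form $W\ho 0$ or $W\up 0$.
\item[(iii)] Choose a horizontal step $a\ho b$, and replace it by
$a\ho0\ho b$ or by $a\up0\dn b$.
\item[(iv)] Mark a sloped step, and let $V$ be either the resulting marked
path or its image under the switch. In $V$, replace the marked step
$a\mup b$ by $a\up0\ho b$, or the marked step $a\mdn b$ by $a\ho0\dn b$.
\end{itemize}

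\begin{prop}\label{prop:paths}
For $n\geq1$ (resp.\ $n\geq2$), these rules produce every well-labelled
positive (resp.\ Motzkin) path of size $n+1$ exactly once from those of
size~$n$, and produce nothing else. If $W$ has size $n$ and $k$ horizontal
steps, then the numbers of its children with $k-1$, $k$ and $k+1$
horizontal steps are
\begin{equation}\label{eq:rule}
k,\ 1,\ 2n-k\qquad(\text{resp.}\quad k,\ 0,\ 2n-1-k),
\end{equation}
and it has no other children.
\end{prop}

\begin{proof}
Whatever the neighbours of $0$ may be, the correct steps entering $0$ are
$\rightarrow$ and $\nearrow$, and the correct steps leaving $0$ are
$\rightarrow$ and $\searrow$. We sort the paths on $\{0,\ldots,n\}$ by the
position of $0$.

Neither a positive path nor a Motzkin path of size at least $3$ begins
with $\searrow$, so the paths beginning with $0$ are those of (i). A
Motzkin path ends with $\searrow$, so the paths ending with $0$ are those
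of (ii).

In all other paths, $0$ lies in one of the four patterns of (iii) and
(iv). Contract the pattern to a single step from $a$ to $b$ with the same
change of height, and mark this step if it is sloped. The remaining
vertices keep their heights, and the vertex $0$ is never lower than $a$.
So the contracted path is positive, or Motzkin, if and only if the
original one is. The patterns of (iii) thus correspond bijectively to
well-labelled paths with a chosen horizontal step, once for each pattern.
The two patterns of (iv) together correspond bijectively to marked paths.
Every marked path occurs exactly once as $V$, because every orbit of the
switch contains exactly one well-labelled path.

Finally, there are $1+2(n-1)$ children from (i), (iii) and (iv), and two
more from (ii) if $W$ is positive. The $k$ children with the pattern
$a\up0\dn b$ lose a horizontal step, the child $W\up0$ has as many as $W$,
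and all others gain one.
\end{proof}

\section{Correspondence with matchings}\label{sec:matchings}

Let $\mM_n$ (for $n\geq1$) be the set of matchings on $[2n]$, and let
$\mN_n$ (for $n\geq2$) be the set of matchings on $[2n-2]$. For an element
of $\mM_n$ or $\mN_n$, call a point $i$ \emph{low} if $i\leq n$ and
\emph{high} if $n<i<2n$. The point $2n$, which occurs only for $\mM_n$, is
neither. A pair is \emph{mixed} if it has one low point and one high
point.

To form the \emph{children} of such a matching, first add $2$ to every
point greater than~$n$. The old points keep their types, now taken
relative to $n+1$, and there is room for a new low point $x=n+1$ and a new
high point $y=n+2$. Then either add the pair $\{x,y\}$, or replace one
pair $\{c,d\}$ by $\{c,x\},\{d,y\}$ or by $\{c,y\},\{d,x\}$.

\begin{prop}\label{prop:matchings}
These rules produce every element of $\mM_{n+1}$ (resp.\ $\mN_{n+1}$)
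exactly once from $\mM_n$ (resp.\ $\mN_n$). If a matching in $\mM_n$
(resp.\ $\mN_n$) has $k$ mixed pairs, then the numbers of its children
with $k-1$, $k$ and $k+1$ mixed pairs are given by \eqref{eq:rule}, and it
has no other children.
\end{prop}

\begin{proof}
The insertion is undone by deleting $x$ and $y$ and, unless they formed a
pair, joining their partners. There are $2n+1$ (resp.\ $2n-1$) children.
Splitting a mixed pair into a low pair and a high pair loses a mixed pair,
and can be done in $k$ ways. In the case of $\mM_n$, the pair containing
the largest point can be split so that its other point receives a partner
of its own type; this leaves the number of mixed pairs unchanged. Every
other choice gains one mixed pair.
\end{proof}

\head{Definition of the map $\Theta$.}
List the children of a path by increasing number of horizontal steps, and
the children of a matching by increasing number of mixed pairs. Break ties
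lexicographically, reading a path as its steps followed by its labels, and
a matching as the list of the partners of $1,2,\ldots$\,. Let $\Theta$
send the positive path $1$ to the only element of $\mM_1$, and the Motzkin
path $1\dn2$ to the only element of $\mN_2$. Then let $\Theta$ send the
$i$th child of $W$ to the $i$th child of $\Theta(W)$.

\begin{thm}\label{thm:main}
The map $\Theta$ is a bijection from well-labelled positive paths of size
$n\geq1$ to matchings on $[2n]$, and from well-labelled Motzkin paths of
size $n\geq2$ to matchings on $[2n-2]$. In both cases, a path with $k$
horizontal steps is sent to a matching with exactly $k$ pairs $\{i,j\}$
such that $i\leq n<j<2n$.
\end{thm}

\begin{proof}
In the smallest size there is one path and one matching, both with $k=0$.
Assume the statement in size $n$. The children of $W$ and those of
$\Theta(W)$ are then both distributed according to \eqref{eq:rule}, with
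the same $k$. So the two lists have the same length, and their $i$th terms
have equal statistics. By Propositions~\ref{prop:paths}
and~\ref{prop:matchings}, these lists partition the paths and the
matchings of the next size, which gives the statement in size $n+1$.
\end{proof}

For instance, $\Theta(2\up1)$ is the matching $12|34$, and the five
children correspond as follows.
\[
\begin{array}{ccccc}
3\up2\up1 & 1\ho3\up2 & 2\up1\ho3 & 3\up1\ho2 & 3\up2\ho1\\[2pt]
12|36|45 & 12|34|56 & 12|35|46 & 13|24|56 & 14|23|56
\end{array}
\]
The third path is the one that uses the switch, which turns $2\mup1$ into
$1\mup2$.

\section{Enumerative consequences}\label{sec:counting}

By Theorem~\ref{thm:main}, there are $(2n-1)!!=1\cdot3\cdots(2n-1)$
well-labelled positive paths of size $n$, and as many well-labelled
Motzkin paths of size $n+1$. The refined formulas of \cite{BDN} follow, as
they do there, by counting matchings. We set $(-1)!!=1$.

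\begin{cor}\label{cor:horizontal}
Let $k\geq0$ and $m=n-k$. For $m\geq1$, the well-labelled positive paths
with $n$ vertices and $k$ horizontal steps number
\[
\binom nk\binom{n-1}k\,k!\times
\begin{cases}
[(m-1)!!]^2 & \text{for $m$ even},\\
m!!\,(m-2)!! & \text{for $m$ odd}.
\end{cases}
\]
For $m\geq2$, the corresponding number of Motzkin paths is
\[
\binom nk\binom{n-2}k\,k!\,(m-1)!!\,(m-3)!!
\]
for $m$ even, and is zero for $m$ odd.
\end{cor}

\begin{proof}
The first three factors count the choices of $k$ mixed pairs. In $\mN_n$
there remain $m$ low points and $m-2$ high points, and each group must be
matched within itself. In $\mM_n$ the groups have $m$ and $m-1$ points,
and the point $2n$ joins the group of odd size.
\end{proof}

A well-labelled path with no horizontal step is simply a permutation, with
an up step at each descent and a down step at each ascent. The case $k=0$
therefore reads as follows.

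\begin{cor}
Among the permutations of $[n]$, those in which ascents outnumber descents
in no prefix are counted by $[(n-1)!!]^2$ for even $n$, and by
$n!!\,(n-2)!!$ for odd $n$. Those in which ascents outnumber descents in
the whole permutation, but in no proper prefix, exist only for even $n$
and are counted by $(n-1)!!\,(n-3)!!$.
\end{cor}

\end{document}
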